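\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Growth and nodal sets of Maass forms]{Growth and nodal sets of Maass forms on locally symmetric spaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Maass forms on noncompact locally symmetric spaces of finite volume and arbitrary rank. We prove growth estimates and doubling inequalities which hold throughout the cusps. If the space has no noncompact surface as a factor, we show that the whole nodal set satisfies the bounds of Yau's conjecture.
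\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the growth and the nodal sets of solutions of
\begin{equation}\label{eq}
\triangle u+\lambda u=0\quad\mbox{in } M=\Gamma\backslash X .
\end{equation}
Here $X=G/K$ is an $n$-dimensional symmetric space of noncompact type with the Killing metric, $G$ is the identity component of its isometry group, and $\Gamma\subset G$ is a lattice such that $M$ is not compact. We identify functions on $M$ with $\Gamma$-invariant functions on $X$. Let $o=eK$, let $\BB(x,r)$ be the geodesic ball in $X$, and let $d(x)=\dist(x,\Gamma o)$.

The characters $\chi_\nu$ of the algebra $\mathbb D(X)$ of invariant differential operators are indexed by Harish-Chandra's spectral parameter $\nu$. We have $\chi_\nu(\triangle)=\langle\nu,\nu\rangle-|\rho_0|^2$, where $\rho_0$ is the half sum of the positive restricted roots. By a \emph{Maass form} we mean a function $\varphi$ on $M$ such that
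\begin{equation}\label{maass}
D\varphi=\chi_\nu(D)\varphi\quad\mbox{for all }D\in\mathbb D(X),\qquad |\re\nu|\le|\rho_0|,\qquad \lambda=-\chi_\nu(\triangle)\in\mathbb R,
\end{equation}
and which has moderate growth, that is, $|\varphi|\le Ae^{Ad}$ for some $A=A(\varphi)$. All square integrable joint eigenfunctions, cuspidal or residual, are Maass forms. So are the $K$-invariant Eisenstein series in the spectral decomposition of $L^2(M)$. In rank one $\mathbb D(X)=\mathbb C[\triangle]$, and every $L^2$ solution of (\ref{eq}) is a Maass form. Throughout the paper, $u\not\equiv0$ is the real part of a Maass form, and
$$\Lambda=1+\sqrt\lambda,\qquad \mathcal N_u=\{x\in M\,|\,u(x)=0\}.$$

Yau \cite{Y} conjectured that eigenfunctions on a closed manifold satisfy
\begin{equation}\label{yau}
c\sqrt\lambda\le \HH^{n-1}(\mathcal N_u)\le C\sqrt\lambda .
\end{equation}
Donnelly and Fefferman \cite{DF} proved (\ref{yau}) for real analytic metrics, and Lin \cite{Lin} gave another proof of the upper bound. Logunov \cite{Lo} proved the lower bound for smooth metrics. According to the recent preprints \cite{OA1}, \cite{OA2}, the upper bound holds on smooth surfaces and fails for some smooth metrics in dimensions three and four.

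The theorem of Donnelly and Fefferman covers compact locally symmetric spaces. It does not cover the quotients which carry the classical automorphic forms, such as $SL_m(\mathbb Z)\backslash SL_m(\mathbb R)/SO(m)$ or the Bianchi, Hilbert and Siegel modular varieties. It is natural to ask whether (\ref{yau}) holds on these spaces. There are two difficulties. First, the proof in \cite{DF} starts at a maximum point of $|u|$ and reaches every other point through a bounded number of balls. On $M$ the maximum need not exist, and when it exists it may lie far out in a cusp. Second, the oscillation of $u$ per unit length is in general unbounded in the cusps. The latter effect is decisive on surfaces. A real cusp form has mean zero on each closed horocycle, so its nodal set meets all of them and has infinite length.

Let us recall what is known in the noncompact case. Jung \cite{J} showed that a closed horocycle on a hyperbolic surface of finite area meets the nodal set in $O(\sqrt\lambda)$ points. Ghosh, Reznikov and Sarnak \cite{GRS} studied the nodal lines of Hecke--Maass forms on the modular surface, including their structure near the cusp. The first difficulty is related to the escape of mass. It was treated by Soundararajan \cite{S} for the modular surface and by Cohen, Li and Tao \cite{CLT} for general surfaces of finite area. Carleman estimates on manifolds with rank one cusps appear in \cite{CV}. To our knowledge, the total measure of $\mathcal N_u$ has not been estimated in dimensions $n\geq 3$.

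Our first result controls the growth of $u$ on all of $M$. Let $\fg=\mathfrak k\oplus\fp$ be the Cartan decomposition. For $H\in\fp$, let $\alpha(H)$ be the largest eigenvalue of $\ad H$, and put $a(\exp(H)o)=\alpha(H)$. The function $a(x)$ is comparable to $\dist(o,x)$. On real hyperbolic space it is the distance from $o$ in the metric of curvature $-1$.

\begin{theorem}\label{th1}
There are constants $R_0$ and $C$ depending only on $M$, and constants $C_r$ depending only on $M$ and $r>0$, with the following property. Normalize $u$ by $\sup_{\BB(o,R_0)}|u|=1$. Then for all $x\in X$ we have\\
(A) the growth estimate
$$|u(x)|\le e^{C\Lambda d(x)},$$
(B) the lower bound
$$\sup_{\BB(x,r)}|u|\ge \exp\big(-C_r\Lambda e^{\frac32a(x)}\big),$$
(C) the doubling inequality
$$\sup_{\BB(x,2r)}|u|\le \exp\big(C_r\Lambda e^{\frac32a(x)}\big)\sup_{\BB(x,r)}|u| .$$
\end{theorem}

In higher rank, (A) is false for general solutions of (\ref{eq}) of moderate growth. Indeed, on a product of two cusped hyperbolic manifolds, products of Eisenstein series span an infinite dimensional space of such solutions for a fixed large $\lambda$. By elliptic compactness, a space on which (A) holds is finite dimensional. Our proof uses the invariant operators of higher order to exclude the directions in which horospheres are flat.

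Our second and main result extends the theorem of Donnelly and Fefferman to these noncompact spaces.

\begin{theorem}\label{th2}
Assume that no finite cover of $M$ is a surface or has a noncompact surface as a Riemannian factor. There are positive constants $c$, $C$, $\delta$, $\lambda_0$, depending only on $M$, such that the following statements hold.\\
(A) For $\lambda\ge\lambda_0$,
$$c\sqrt\lambda\le\HH^{n-1}(\mathcal N_u)\le C\sqrt\lambda .$$
(B) For all $\lambda\geq0$ and $R\ge0$,
$$\HH^{n-1}\big(\mathcal N_u\cap\{d\ge R\}\big)\le C\Lambda e^{-\delta R}.$$
(C) With the normalization of Theorem \ref{th1}, $\int_M\big|\log|u|\big|\,d\vol\le C\Lambda$.
\end{theorem}

The hypothesis holds for every irreducible lattice when $n\ge3$. The cusp forms on the modular surface show that it cannot be removed. No assumption on Hecke operators is made, and in rank one $\Gamma$ need not be arithmetic. Part (B) shows that the measures $\lambda^{-1/2}\HH^{n-1}|_{\mathcal N_u}$ lose no mass in the cusps as $\lambda\to\infty$. The lower bound in (A) follows from a local theorem of Logunov. The new assertions are the upper bounds.

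The scheme of combining doubling, complexification and integral geometry is due to \cite{DF} and \cite{Lin}. We remove $\lambda$ from the equation by adding variables before continuing analytically, as in \cite{Lin} and \cite{Zh}. We also need the size of the domain of continuation, which is given by a theorem of Kr\"otz and Schlichtkrull \cite{KS}. For earlier applications of this domain to automorphic forms, see \cite{BR} and \cite{KO}.

The paper is organized as follows. In section 2 we prove Theorem \ref{th1}. In section 3 we compare the loss in Theorem \ref{th1} with the decay of volume in the cusps and prove Theorem \ref{th2}. Section 4 is an appendix containing the Carleman argument used in section 2. The letters $c$, $C$, $C_i$ stand for positive constants which are independent of $u$ and $\lambda$ and may change from line to line.

\section{Growth and doubling inequalities}
Both theorems pass from a finite cover of $M$ to $M$. We therefore assume that $\Gamma$ is torsion free and is a product of irreducible lattices. From (\ref{maass}) we get $\lambda=|\rho_0|^2-|\re\nu|^2+|\im\nu|^2$. Hence $\lambda\ge0$ and $|\nu|\le C\Lambda$, and
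\begin{equation}\label{char}
|\chi_\nu(D)|\le C_D\Lambda^{m}\quad\mbox{if $D\in\mathbb D(X)$ has order $m$}.
\end{equation}

We first recall the facts from reduction theory that we need. For a parabolic subgroup $P$ with a Langlands decomposition $P=P^1\exp(\fa_P)$, where $P^1=N_PM_P$ and $\fa_P\subset\fp$, define $H_P:X\to\fa_P$ by
$$H_P(h\exp(H)o)=H,\qquad h\in P^1,\ H\in \fa_P.$$
This map is $1$-Lipschitz, and $H_P(gy)=H_P(go)+H_P(y)$ for $g\in P$. Let $\fc_P\subset\fa_P$ be the closed positive chamber. There are finitely many such $P$, with compact sets $\omega_P\subset P$, which satisfy the following.
\begin{itemize}
\item[(R1)] The images of the Siegel sets $\omega_P\exp(\fc_P)o$ cover $M$.
\item[(R2)] $\Gamma\cap P^1$ is cocompact in $P^1$.
\item[(R3)] $d(h\exp(H)o)\ge|H|-C$ for $h\in\omega_P$ and $H\in\fc_P$.
\end{itemize}
An irreducible nonuniform lattice of higher rank is arithmetic \cite{M}. In this case one takes minimal rational parabolic subgroups with their rational Langlands decompositions. Then (R1) and (R2) are in \cite{B}, \cite{BJ}, and (R3) is part of Siegel's conjecture, proved in \cite{Le}. In rank one, all three follow from the description of the cusps as quotients of horoballs \cite{GR}. For a cocompact factor take $P=G$ and $\fa_P=0$. In general take products.

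For a unit vector $\theta\in\fp$, let
$$t_\theta(y)=\lim_{s\to\infty}\big(s-\dist(y,\exp(s\theta)o)\big)$$
be the negative of the Busemann function. If $\theta\in\fc_P$, then $t_\theta=\langle\theta,H_P\rangle$. The next lemma says that, far out in $M$, the function $d$ is bounded above on large balls by such a function.

\begin{lemma}\label{geom}
There is a constant $C_1$ with the following property. For every $L\geq1$ there is $R_0$ such that, if $d(x)>R_0$, then there are $g\in G$ with $go\in\Gamma x$ and a unit vector $\theta\in\fp$ satisfying
$$d(gy)\le d(x)+t_\theta(y)+C_1\quad\mbox{for all }y\in\BB(o,L).$$
\end{lemma}

\begin{proof}
By (R2), every $z\in X$ is $\Gamma$-equivalent to a point $h'\exp(H_P(z))o$ with $h'$ in a fixed compact set. Thus
\begin{equation}\label{dup}
d(z)\le|H_P(z)|+C\quad\mbox{for all }z\in X.
\end{equation}
By (R1), choose $g=h\exp H$ with $h\in\omega_P$, $H\in\fc_P$ and $go\in\Gamma x$. By (R3) and (\ref{dup}), $|d(x)-|H||\le C$. Take $R_0$ so large that $2|H|\ge L^2$, and put $\theta=H/|H|$. For $y\in\BB(o,L)$ we obtain
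$$d(gy)\le|H+H_P(y)|+C\le|H|+\langle\theta,H_P(y)\rangle+\frac{L^2}{2|H|}+C\le d(x)+t_\theta(y)+C_1 .$$
The constant $C_1$ does not depend on $L$.
\end{proof}

The following proposition is local and does not involve $\Gamma$. It says that a joint eigenfunction cannot be nearly touched from above by a steep exponential of $t_\theta$. The proof is given in the appendix.

\begin{proposition}\label{carl}
For every $C_0\geq0$ there are $L\geq1$ and $B\geq1$, depending only on $X$ and $C_0$, with the following property. Let $w$ be the real part of a function on $X$ satisfying (\ref{maass}). Let $\theta\in\fp$ be a unit vector and let $\tau\ge B\Lambda$. If
\begin{equation}\label{touch}
|w(y)|\le|w(o)|\,e^{\tau(t_\theta(y)+C_0)}\quad\mbox{for all }y\in\BB(o,L),
\end{equation}
then $w(o)=0$.
\end{proposition}

We also need to extend $u$ holomorphically. The complex crown of $X$ is the open $G$-invariant set
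$$\Xi=\{g\exp(iY)o\ |\ g\in G,\ Y\in\fp,\ \alpha(Y)<\pi/2\}\subset G_{\mathbb C}/K_{\mathbb C}.$$
Kr\"otz and Schlichtkrull \cite[Theorem 3.2]{KS} proved that on any symmetric space of noncompact type, every eigenfunction of the Laplacian extends holomorphically to the crown. A lifting argument makes this quantitative in $\lambda$.

\begin{lemma}\label{ext}
For every compact set $E\subset\Xi$ there are $r$ and $C$ such that
$$\sup_{gE}|u|\le e^{C\Lambda}\sup_{\BB(go,r)}|u|\quad\mbox{for all }g\in G.$$
\end{lemma}

\begin{proof}
Let $\mathbb H^2$ be the upper half plane with its Killing metric. The crown $\Xi'$ of $X\times\mathbb H^2$ contains $\Xi\times\{i\}$. By the theorem just quoted, every harmonic function $U$ on $X\times\mathbb H^2$ extends holomorphically to $\Xi'$. The extension map between these two Fr\'echet spaces has closed graph, so it is continuous. Hence there are $r$ and $C$, independent of $U$, such that
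$$\sup_{E\times\{i\}}|U|\le C\sup_{\BB(o,r)\times\BB(i,r)}|U| .$$
Choose $s\geq1$ so that $\triangle_{\mathbb H^2}(\im z)^s=\lambda(\im z)^s$. Then $s\le C\Lambda$, and $U(x,z)=u(gx)(\im z)^s$ is harmonic. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $L$ and $B$ from Proposition \ref{carl} with $C_0=C_1+1$, and then take $R_0$ from Lemma \ref{geom}. Let $\tau=B\Lambda$ and $0<\eta\le L^{-2}$. Since $u$ has moderate growth, the function
$$|u|\exp(-\tau d-\eta d^2)$$
attains a positive maximum at some point $x$. Suppose that $d(x)>R_0$. Take $g$ and $\theta$ from Lemma \ref{geom}, and put $\tau'=\tau+2\eta d(x)$. For $y\in\BB(o,L)$, the number $b=d(gy)-d(x)$ satisfies $|b|\le L$ and $b\le t_\theta(y)+C_1$. By maximality,
$$|u(gy)|\le|u(go)|\exp(\tau' b+\eta b^2)\le|u(go)|\exp\big(\tau'(t_\theta(y)+C_1+1)\big).$$
Since $\tau'\ge B\Lambda$, Proposition \ref{carl} applied to $w(y)=u(gy)$ gives $u(x)=0$. This is a contradiction. Hence $d(x)\le R_0$, and $|u|\le\exp(\tau d+\eta d^2)$ everywhere. Letting $\eta\to0$ proves (A).

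Together with Lemma \ref{ext}, (A) shows that for every compact $E\subset\Xi$,
\begin{equation}\label{cbound}
\sup_{gE}|u|\le\exp\big(C_E\Lambda(1+d(go))\big)\quad\mbox{for all }g\in G.
\end{equation}

We turn to (B). Choose $p=go$ in the closure of $\BB(o,R_0)$ with $|u(p)|=1$. Write $x=g\exp(TY)o$ with $Y\in\fp$, $\alpha(Y)=1$ and $T\ge0$. Then $|Y|\le C$. We have $a(g'o)=\log\|\operatorname{Ad}g'\|$ for $g'\in G$, and the operator norm is submultiplicative. It follows that
\begin{equation}\label{Tbound}
T\le a(x)+C.
\end{equation}
The function $f(z)=u(g\exp(zY)o)$ is holomorphic for $|\im z|<\pi/2$. On the strip $S=\{|\im z|\le\pi/3\}$, (\ref{cbound}) gives
$$\log|f(z)|\le C_2\Lambda(1+|\re z|).$$
Since $|4\cosh z|\ge e^{|\re z|}$ on $S$, the subharmonic function
$$v(z)=\log|f(z)|-C_2\Lambda\big(1+\log|4\cosh z|\big)$$
satisfies $v\le0$ and $v\le\log|f|$ on $S$. Moreover $v(0)\ge-C\Lambda$.

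Choose $\kappa>0$, depending only on $X$ and $r$, with $\kappa|Y|<r$. Let $I=[T,T+\kappa]$, and let $m(z)$ be the harmonic measure of $I$ in $S\setminus I$. By the Hopf lemma and translation invariance,
$$m(T+is)\ge c_r\cos(3s/2)\quad\mbox{for }|s|\le\pi/3,$$
where $c_r>0$ does not depend on $T$. On the half strip $\re z<T$ we compare $m$ with the bounded harmonic function $c_r\re e^{3(z-T)/2}$. This gives $m(0)\ge c_re^{-3T/2}$. The two constants theorem gives $v(0)\le m(0)\max_Iv$. Therefore
$$\log\sup_{\BB(x,r)}|u|\ge\max_Iv\ge-C_r\Lambda e^{3T/2}.$$
In view of (\ref{Tbound}), this proves (B). Finally, (C) follows from (A) and (B), because $d(x)\le Ca(x)$.
\end{proof}

\section{Measure of nodal sets}
For $H\in\fp$, let $2\rho(H)$ be the sum of the positive eigenvalues of $\ad H$, counted with multiplicity. In the coordinates $h\exp(H)o$, with $h\in P^1$ and $H\in\fc_P$, the volume density is a constant multiple of $e^{-2\rho(H)}$. Together with (R1), this gives the following estimate. If $\Phi\ge0$ on $M$ and $\Phi(h\exp(H)o)\le\Psi(H)$ on each Siegel set, then
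\begin{equation}\label{vol}
\int_M\Phi\,d\vol\le C\sum_P\int_{\fc_P}\Psi(H)e^{-2\rho(H)}\,dH .
\end{equation}
The hypothesis of Theorem \ref{th2} is used only in the next lemma.

\begin{lemma}\label{root}
Under the hypothesis of Theorem \ref{th2}, $2\rho(H)\ge2\alpha(H)$ for all $H\in\fc_P$.
\end{lemma}

\begin{proof}
In a product, $\rho$ is the sum and $\alpha$ is the maximum of the corresponding quantities for the factors. The component of $H$ in a cocompact factor is zero. So we may assume that $\Gamma$ is irreducible and nonuniform, and that $n\ge3$.

Suppose first that $G$ is simple. Choose a positive system of restricted roots for which $H$ is dominant, and let $\beta$ be the highest root. Then $\beta(H)=\alpha(H)$. If the rank is at least two, then $\beta=\beta_1+\beta_2$ for two distinct positive roots, and
$$2\rho(H)\ge\beta(H)+\beta_1(H)+\beta_2(H)=2\alpha(H).$$
For real hyperbolic space, $\beta$ has multiplicity $n-1\ge2$. For the other spaces of rank one, $\beta/2$ is a root of multiplicity at least two. The inequality holds in both cases.

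Suppose now that $G$ is not simple. Then $\Gamma$ is arithmetic. Since it is nonuniform, the associated $\mathbb Q$-simple group has no compact real factors. Its Lie algebra is therefore a rational form of $\fg$, obtained by restriction of scalars from a number field $F\neq\mathbb Q$. The root spaces of a maximal $\mathbb Q$-split torus are vector spaces over $F$, so they have dimension at least two over $\mathbb Q$. The element $H$ is conjugate to an element of the real Lie algebra of such a torus. Thus every nonzero eigenvalue of $\ad H$ has multiplicity at least two, and the inequality follows.
\end{proof}

We use the following form of the zero counting lemma of \cite{DF}, and include its short proof.

\begin{lemma}\label{count}
Let $F$ be holomorphic with $|F|\le1$ on the polydisc $\{|z_j|<3\}\subset\mathbb C^n$. Let $Q=[-1,1]^n$, and suppose that $|F(y)|\ge e^{-N}$ for some $y\in Q$. Then
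$$\HH^{n-1}\big(Q\cap\{F=0\}\big)+\int_Q\big|\log|F|\big|\,dx\le C(n)N .$$
\end{lemma}

\begin{proof}
Let $n=1$ and $F\not\equiv0$. We can write $-\log|F|=\sum_\zeta \mathcal G(\cdot,\zeta)+f_0$. Here $\mathcal G$ is the Green function of the disc $|z|<3$, the sum runs over the zeros of $F$, and $f_0\ge0$ is harmonic. For $y\in[-1,1]$,
$$\mathcal G(y,\zeta)\ge c(3-|\zeta|),\qquad\int_{-1}^1\mathcal G(x,\zeta)\,dx\le C(3-|\zeta|).$$
Applying the Harnack inequality to $f_0$, we obtain for every $y\in[-1,1]$ that
\begin{equation}\label{one}
\sharp\{x\in[-1,1]\,|\,F(x)=0\}+\int_{-1}^1\big|\log|F|\big|\,dx\le C\big|\log|F(y)|\big| .
\end{equation}

For general $n$, apply (\ref{one}) in one variable after another. This gives $\int_Q|\log|F||\le CN$. Next, average (\ref{one}) in $y$. The number of zeros on a segment of $Q$ parallel to a coordinate axis is then at most $C$ times the integral of $|\log|F||$ over that segment. The real zero set of $F$ is a real analytic set of dimension at most $n-1$. By the area formula, its $\HH^{n-1}$ measure in $Q$ is at most the sum, over the $n$ coordinate directions, of the integrals of these numbers of zeros. This sum is at most $CN$.
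\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Normalize $u$ as in Theorem \ref{th1}. Let $\sigma$ be the $\Gamma$-invariant measure
$$\sigma=\HH^{n-1}|_{\{u=0\}}+\big|\log|u|\big|\,d\vol$$
on $X$, and let $\sigma_M$ be the measure it induces on $M$.

We first estimate $\sigma$ on balls of a fixed radius. Let $e_1,\dots,e_n$ be a basis of $\fp$, and put $\phi(z)=\exp(\sum z_je_j)o$. If the $e_j$ are short enough, $\phi$ maps the closed polydisc $\{|z_j|\le3\}$ into $\Xi$. Its restriction to $\mathbb R^n$ is a chart of $X$. Fix $r>0$ such that $\BB(o,r)\subset\phi(Q)$. For $x=go$, set
$$F(z)=u(g\phi(z))\exp\big(-C_3\Lambda(1+d(x))\big).$$
By (\ref{cbound}), $|F|\le1$ if $C_3$ is large. By Theorem \ref{th1}(B) and the bound $d(x)\le Ca(x)$, Lemma \ref{count} applies with $N=C\Lambda e^{3a(x)/2}$. Since $g$ is an isometry, we conclude that
\begin{equation}\label{local}
\sigma(\BB(x,r))\le C\Lambda e^{\frac32a(x)}\quad\mbox{for all }x\in X .
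\end{equation}

Next we pass to the quotient. Consider the set of $(x,y)\in X\times X$ with $\dist(x,y)<r$ and $d(y)\ge R$, modulo the diagonal action of $\Gamma$. Computing its mass with respect to $\vol\times\sigma$ in two ways, we get
\begin{equation}\label{unfold}
\vol(\BB(o,r))\,\sigma_M(\{d\ge R\})=\int_M\sigma\big(\BB(x,r)\cap\{d\ge R\}\big)\,d\vol(x).
\end{equation}
The balls in (\ref{unfold}) are taken in $X$, so the injectivity radius of $M$ does not enter.

At a point $x=h\exp(H)o$ of a Siegel set we have $a(x)\le\alpha(H)+C$ and $d(x)\le|H|+C$. By (\ref{local}), the integrand in (\ref{unfold}) is at most $C\Lambda e^{3\alpha(H)/2}$, and it vanishes unless $|H|\ge R-C$. From (\ref{vol}), Lemma \ref{root} and the inequality $\alpha(H)\ge c|H|$, it follows that
\begin{align*}
\sigma_M(\{d\ge R\})&\le C\Lambda\sum_P\int_{\fc_P\cap\{|H|\ge R-C\}}e^{\frac32\alpha(H)-2\rho(H)}\,dH\\
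&\le C\Lambda\sum_P\int_{\fc_P\cap\{|H|\ge R-C\}}e^{-\frac c2|H|}\,dH\le C\Lambda e^{-\delta R}.
\end{align*}
This proves (B). Taking $R=0$ gives (C) and the upper bound in (A).

For the lower bound we use \cite[Theorem 1.1]{Lo}. It states that, for a unit geodesic ball in a smooth Riemannian manifold, there are $c>0$ and $\lambda_0$ such that every solution of $\triangle u+\lambda u=0$ in the ball with $\lambda>\lambda_0$ has nodal measure at least $c\sqrt\lambda$ there. We apply this to $\BB(o,1)$. The projection of this ball to $M$ has bounded multiplicity, and the proof is complete.
\end{proof}

\section{Appendix}
In this section we prove Proposition \ref{carl}. The argument is a Carleman estimate carried out with semiclassical defect measures. We refer to \cite[Chapters 5 and 7]{Zw} for these methods and to \cite{H} for invariant differential operators.

Fix an Iwasawa decomposition $G=NAK$. After a rotation by $K$, we may assume that $\theta$ lies in the closed positive chamber of $\fa$. Then $t_\theta(n\exp(H)o)=\langle\theta,H\rangle$, which is smooth jointly in $\theta$ and the point. We identify each tangent and cotangent space of $X$ with $\fp$ through the simply transitive action of $NA$. With this identification, the standard formulas for Busemann functions read
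\begin{equation}\label{hess}
\nabla t_\theta=\theta,\qquad-\Hess t_\theta(\xi,\xi)=q_\theta(\xi):=\big\langle((\ad\theta)^2)^{1/2}\xi,\xi\big\rangle .
\end{equation}
The form $q_\theta$ is nonnegative, and $q_\theta(\xi)=0$ if and only if $[\theta,\xi]=0$.

For $1\le j\le\dim\fg$, let $p_j(\zeta)=\operatorname{tr}(\ad\zeta)^{2j}$, $\zeta\in\fp_{\mathbb C}$. These polynomials are $K$-invariant. Hence there are operators $D_j\in\mathbb D(X)$ with real coefficients, of order $2j$, whose top order part is $p_j(\partial)$. Note that $p_1(\zeta)=\langle\zeta,\zeta\rangle$.

\begin{lemma}\label{nil}
There are $\epsilon_0\in(0,1)$ and $c_0>0$ with the following property. Let $\theta,\eta,\xi\in\fp$, with $|\theta|=1$ and $|\eta-\theta|\le\epsilon_0$. If $p_j(\xi+i\eta)=0$ for all $j$, then $|\xi|\le2$ and $q_\theta(\xi)\ge c_0$.
\end{lemma}

\begin{proof}
The equation $p_1(\xi+i\eta)=0$ gives $|\xi|=|\eta|\le2$. If the lemma were false, compactness would yield $\xi$ and a unit vector $\theta$ such that $q_\theta(\xi)=0$ and $p_j(\xi+i\theta)=0$ for all $j$. The first condition says that the symmetric operators $\ad\xi$ and $\ad\theta$ commute, so $\ad(\xi+i\theta)$ is diagonalizable. The second says that $\ad(\xi+i\theta)$ is nilpotent. Thus $\xi+i\theta=0$, which is impossible.
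\end{proof}

\begin{lemma}\label{comm}
Let $W$ be a smooth real function, and let $v\in C_0^\infty(X)$ be real. For $\tau>0$ and $\lambda\in\mathbb R$,
\begin{align*}
\|e^{-\tau W}(\triangle+\lambda)e^{\tau W}v\|_{L^2}^2\ge{}&-4\tau\int\Hess W(\nabla v,\nabla v)\\
&-4\tau^3\int\Hess W(\nabla W,\nabla W)v^2+\tau\int(\triangle^2W)v^2 .
\end{align*}
\end{lemma}

\begin{proof}
The conjugated operator is $\mathcal S+\tau\mathcal T$, where
$$\mathcal S=\triangle+\lambda+\tau^2|\nabla W|^2,\qquad\mathcal T=2\nabla W\cdot\nabla+\triangle W .$$
So the left side is at least $2\tau\int\mathcal Sv\,\mathcal Tv$. Since $v\mathcal Tv=\operatorname{div}(v^2\nabla W)$, we have
$$\int(\lambda+\tau^2|\nabla W|^2)v\,\mathcal Tv=-2\tau^2\int\Hess W(\nabla W,\nabla W)v^2 .$$
Integration by parts also gives
$$\int\triangle v\,\mathcal Tv=-2\int\Hess W(\nabla v,\nabla v)+\frac12\int(\triangle^2W)v^2 .$$
Adding the two identities proves the lemma.
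\end{proof}

\begin{proof}[Proof of Proposition \ref{carl}]
Let $\psi(y)=(1+\dist(o,y)^2)^{1/2}-1$. Then $|\nabla\psi|\le1$. The curvature of $X$ is bounded and nonpositive, so $|\Hess\psi|\le C_*$ on $X$ by Hessian comparison. Fix $0<\epsilon\le\epsilon_0$ with $8\epsilon C_*\le c_0/2$, and define the weight
$$W=t_\theta+\epsilon\psi .$$
By (\ref{hess}) and Lemma \ref{nil}, on the set
$$\Sigma_\theta=\{(y,\xi)\in T^*X\ |\ p_j(\xi+i\nabla W(y))=0\ \mbox{for all }j\}$$
we have
\begin{equation}\label{pos}
-\Hess W(\xi,\xi)-\Hess W(\nabla W,\nabla W)\ge c_0-8\epsilon C_*\ge\frac{c_0}2 .
\end{equation}
Choose $L$ so that $\epsilon(L-3)\ge C_0+1$.

Suppose that no $B$ has the required property. Then there is a sequence of data $(w,\lambda,\nu,\theta,\tau)$ satisfying (\ref{touch}), with $w(o)=1$ and $\tau/\Lambda\to\infty$. We suppress the index and put $h=1/\tau$, so that $h\to0$. Passing to a subsequence, we may assume that $\theta\to\theta_\infty$. The weights then converge in $C^\infty$ to the weight $W_\infty$ associated with $\theta_\infty$.

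Let $b_j=\chi_\nu(D_j)$. Since $D_j$ has real coefficients, $(D_j-b_j)(D_j-\bar b_j)w=0$. Hence $V=e^{-\tau W}w$ is annihilated by the semiclassical differential operators
$$\mathcal L_0=h^2e^{-\tau W}(\triangle+\lambda)e^{\tau W},\qquad\mathcal L_j=h^{4j}e^{-\tau W}(D_j-b_j)(D_j-\bar b_j)e^{\tau W}.$$
By (\ref{char}), $h^2\lambda\to0$ and $h^{2j}b_j\to0$. The principal symbols of these operators therefore converge to $p_1(i\xi+\nabla W_\infty)$ and $p_j(i\xi+\nabla W_\infty)^2$, respectively.

We have $V(o)=1$. On the shell $L-2\le\dist(o,y)<L$ we have $\psi\ge L-3$, so (\ref{touch}) gives
$$|V|\le e^{\tau(C_0-\epsilon\psi)}\le e^{-\tau}$$
there. After rescaling a ball of radius $h$ to unit size, $\mathcal L_0V=0$ becomes a uniformly elliptic equation whose coefficients have uniformly bounded derivatives. Interior estimates give two conclusions. First, $\|V\|_{L^2(\BB(o,h))}\ge ch^{n/2}$. Second, every derivative of $V$ is $O(e^{-\tau/2})$ on the shell $L-\frac32\le\dist(o,y)\le L-\frac12$.

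Fix a real cut-off function $\chi\in C_0^\infty(\BB(o,L-\frac12))$ which equals $1$ on $\BB(o,L-\frac32)$, and set
$$v=\chi V/\|\chi V\|_{L^2}.$$
The commutators $[\mathcal L_j,\chi]$ are supported in the last shell. Consequently
\begin{equation}\label{quasi}
\|\mathcal L_jv\|_{C^k}=O(h^\infty)\quad\mbox{for all }j\ge0\mbox{ and }k\ge0 .
\end{equation}
The operator $\mathcal L_0$ is elliptic for large $|\xi|$. Thus $v$ is bounded in every semiclassical Sobolev space. The functions $v$ also have support in a fixed compact set. A subsequence therefore has a defect measure $\mu$ which is a probability measure on $T^*X$. Moreover, for every semiclassical differential operator $\mathcal A$, the pairing $\langle\mathcal Av,v\rangle$ converges to the integral of the principal symbol of $\mathcal A$ against $\mu$.

By (\ref{quasi}), $p_j(i\xi+\nabla W_\infty)=0$ on the support of $\mu$ for all $j$. The polynomials $p_j$ are homogeneous with real coefficients, so this means that $\mu$ is supported in $\Sigma_{\theta_\infty}$.

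Finally, we multiply the inequality of Lemma \ref{comm} by $h^3$ and obtain
$$h^{-1}\|\mathcal L_0v\|_{L^2}^2\ge-4\int\Hess W(h\nabla v,h\nabla v)-4\int\Hess W(\nabla W,\nabla W)v^2-Ch^2 .$$
The left side tends to zero by (\ref{quasi}). By (\ref{pos}), the right side tends to
$$-4\int\big(\Hess W_\infty(\xi,\xi)+\Hess W_\infty(\nabla W_\infty,\nabla W_\infty)\big)\,d\mu\ge2c_0>0 .$$
This contradiction proves the proposition.
\end{proof}

\end{document}
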